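# Feeling the boundary in a general smooth domain: uniform short-time asymptotics of the Dirichlet heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the short-time asymptotics of the Dirichlet heat kernel of a smooth Euclidean domain with relative error $O(\sqrt t)$, uniformly up to the boundary. No convexity is assumed, and shortest paths may graze or follow the boundary in an arbitrary way. The result covers all pairs of points in every bounded smooth planar domain and in every bounded smooth convex domain, and all pairs satisfying a non-conjugacy condition in general. It yields two-sided estimates whose two sides differ only by a constant factor.

## 1. Introduction

Let $D\subset\mathbb R^n$, $n\ge2$, be a smooth domain with compact boundary. Let $p_D$ be the Dirichlet heat kernel of $\frac12\Delta$ and $p$ the free kernel. Write $\delta$ for the signed distance to $\partial D$, positive in $D$, and $d=d(x,y)$ for the inner distance.

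### Known results

Kac's principle of not feeling the boundary says that $p_D/p\to1$ as $t\to0$ when $[x,y]\subset D$ [Ci, vdB]. In general $t\log p_D\to-d^2/2$ [Va]. The bounds of Davies [Da] and Zhang [Zh] hold up to the boundary, but their two sides differ by a factor $e^{c|x-y|^2/t}$.

Małecki and Serafin [MS] found matching bounds for the ball. Serafin [S1] asked what replaces Kac's principle near the boundary. He answered this for the ball when $\delta(\frac{x+y}2)/\sqrt t$ tends to $0$ or $\infty$. In [S2] he proved upper and lower bounds for convex $C^{1,1}$ domains, which match for a subclass of them. He left the non-convex case there as a "much more challenging task".

Behind a strictly convex obstacle, Buslaev [Bu] predicted an extra factor $\exp(-ct^{-1/3})$. Rigorous asymptotics of this type, for Dirichlet or Neumann conditions, are due to Ikeda–Kusuoka [IK], Hsu [Hs] and Hargé [Ha]. To my knowledge, neither uniform asymptotics nor matching bounds were known for general smooth domains, even convex or planar ones.

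### Geodesics and regular pairs

Paths are parametrized by $[0,1]$. Write $\|\cdot\|$ for the supremum norm and $\mathcal E(\omega)=\frac12\int|\dot\omega|^2$. A *geodesic* is a $C^{1,1}$ path $\gamma$ in $\overline D$ such that
$$\ddot\gamma=-\lambda\,\nabla\delta(\gamma),\qquad \lambda\ge0,\qquad \lambda_s=0\ \text{ when }\gamma_s\in D .$$
It has constant speed $L_\gamma$, and $\lambda=\nabla^2\delta(\dot\gamma,\dot\gamma)$ a.e. on $\{\gamma\in\partial D\}$. Local minimizers of $\mathcal E$ are geodesics [ABB1].

**Definition.** Let $0<\theta\le1$. A pair $x,y\in D$ is *$\theta$-regular* if there is a finite set $\Gamma$ of geodesics from $x$ to $y$, of lengths at most $1/\theta$ and at mutual supremum distances greater than $2\theta$, such that every $H^1$ path $\omega$ from $x$ to $y$ in $\overline D$ satisfies
$$\mathcal E(\omega)\ge\begin{cases}\mathcal E(\gamma)+\theta\|\omega-\gamma\|^2&\text{if }\gamma\in\Gamma,\ \|\omega-\gamma\|\le\theta,\\ d^2/2+\theta^3&\text{if there is no such }\gamma.\end{cases}\tag{1}$$

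This is a quantitative non-conjugacy condition. It forces $\Gamma$ to contain every shortest path.

**Proposition 1.** Given $L_0$, there is $\theta>0$ such that every pair with $d\le L_0$ is $\theta$-regular in each of the following cases.

- (a) $[x,y]\subset\overline D$. Here $\Gamma$ consists of the segment.
- (b) $n=2$. Here $\Gamma$ consists of the paths that are shortest in their homotopy class and have energy at most $d^2/2+1$.
- (c) $D$ has exterior tangent balls of radius $R$, and $d\le3R$. Here $\Gamma$ consists of the shortest path.

### Main results

For a geodesic $\gamma$ put $h_s=\delta(\gamma_s)$ and, near the boundary, $\nu_s=\nabla\delta(\gamma_s)$. Put also
$$q(w)=\tfrac12\int_0^1\lambda\,\nabla^2\delta(\gamma)(w,w)\,ds .$$
Let $b$ and $\beta$ be standard Brownian bridges from $0$ to $0$, in $\mathbb R^n$ and $\mathbb R$ respectively. Define
$$F(\beta)=\exp\Big(-\frac1{\sqrt t}\int_0^1\lambda\beta\,ds\Big)\,\mathbf 1\{h+\sqrt t\,\beta>0\text{ on }[0,1]\},$$
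$$\Phi_\gamma(t)=\mathbb E\,F(\beta),\qquad \Psi_\gamma(t)=\mathbb E\big[F(\nu\cdot b)\,e^{q(b)};\ \|b\|\le t^{-1/4}\big].$$
For small $t$, the cutoff makes $\Psi_\gamma$ independent of the choice of the unit vector $\nu_s$ away from the boundary.

**Theorem A.** There are $t_0,C>0$, depending only on $D$ and $\theta$, such that for all $\theta$-regular pairs and all $t\le t_0$,
$$p_D(t,x,y)=\frac{1+O(\sqrt t)}{(2\pi t)^{n/2}}\sum_{\gamma\in\Gamma}e^{-L_\gamma^2/2t}\,\Psi_\gamma(t),\qquad |O(\sqrt t)|\le C\sqrt t .$$
Moreover $C^{-1}\Phi_\gamma\le\Psi_\gamma\le C\Phi_\gamma$, so
$$p_D(t,x,y)\asymp t^{-n/2}\sum_{\gamma\in\Gamma}e^{-L_\gamma^2/2t}\,\Phi_\gamma(t).$$

Thus, up to constants, the boundary acts through a one-dimensional problem: a bridge above the floor $-h/\sqrt t$, pressed against it where $\gamma$ bends. If $x$ sees $y$, then $\lambda=0$, and the first formula says that Brownian motion feels only the tangent half-spaces along the segment.

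For convex domains the one-dimensional problem gives the exact asymptotics.

**Theorem B.** If $D$ is bounded and convex, there are $c,C,t_0>0$ such that for all $x,y\in D$ and $t\le t_0$,
$$(1-Ct^c)\,\Phi\le\frac{p_D(t,x,y)}{p(t,x,y)}\le\Phi,\qquad \Phi=\mathbb P\big(\sqrt t\,\beta_s<\delta((1-s)x+sy)\ \text{for all }s\big).$$

For the unit ball this includes the regime left open in [S1]. If $\delta(x)/\sqrt t$, $\delta(y)/\sqrt t$ and $|x-y|^2/(2\sqrt t)$ tend to $u,v,w\in(0,\infty)$, then
$$p_D/p\to\mathbb P\big(\beta_s<(1-s)u+sv+s(1-s)w\ \text{for all }s\big).$$

In the shadow of a convex obstacle, $\Phi_\gamma$ has an elementary form. Let $-a_1$ be the first zero of the Airy function, and let $\psi(u)=\min(u,u^{-1/4})$.

**Theorem C.** Let $D$ be the exterior of a smooth convex body with positive principal curvatures. Let $\gamma$ be a geodesic from $x$ to $y$ of length $L\le1/\theta$, and put $\ell=(t/L)^{2/3}$. If $t\le t_0$ and the arc $\gamma\cap\partial D$ has length at least $3\sqrt\ell$, then
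$$\Phi_\gamma(t)\asymp\frac{\sqrt t}{\ell}\,\psi\Big(\frac{\delta(x)}\ell\Big)\psi\Big(\frac{\delta(y)}\ell\Big)\exp\Big(-\frac{a_1}{2^{1/3}\sqrt\ell}\int_{\gamma\cap\partial D}\kappa^{2/3}\Big).$$
Here $\kappa$ is the curvature of $\gamma$, the integral is with respect to arc length, and the constants depend only on $D$ and $\theta$.

We do not treat boundaries that are only $C^{1,1}$, or conjugate pairs, which can occur in non-convex domains when $n\ge3$.

**Method.** We condition on the normal coordinate, as in [Hs], and integrate out the tangential coordinates with a guided bridge in the spirit of [DH]. The main difficulty is that $\Phi_\gamma$ is not explicit and can be as small as $\delta(x)\delta(y)e^{-ct^{-1/3}}$, while all errors must be bounded relative to it. Section 4 does this using monotonicity and log-concavity, with no information about the contact set.

**Notation.** Put $\epsilon=\sqrt t$ and $m=n-1$. Let $H=H^1_0(0,1)$, scalar or vector valued, with $|f|_H^2=\int|\dot f|^2$. Put
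$$\|f\|_*=\sup_{s<1}(1-s)^{-2/5}|f_s|,$$
so that $\|f\|\le\|f\|_*\le|f|_H$. Constants $c,C$ depend only on $D$ and $\theta$, and $t$ is always small.

## 2. Proof of Proposition 1

For a geodesic $\gamma$ and $\zeta\in H$, integration by parts gives
$$\mathcal E(\gamma+\zeta)-\mathcal E(\gamma)=\tfrac12|\zeta|_H^2+\int\lambda\,\nu\cdot\zeta.\tag{2}$$
This proves (a).

In case (c) we have $\lambda\le d^2/R$. If $\gamma+\zeta$ lies in $\overline D$, then $\nu\cdot\zeta\ge-|\zeta|^2/2R$ at contact times. By Wirtinger's inequality, (2) is at least $\frac12(1-9/\pi^2)|\zeta|_H^2$.

In case (b), $\overline D$ is locally CAT(0) [ABB2], so its universal cover is CAT(0) [BH, II.4.1]. Lift $\omega$ and the shortest path $\gamma$ in its homotopy class. In the metric $\tilde d$ of the cover, the CAT(0) inequality gives
$$2\mathcal E(\omega)\ge\frac{\tilde d(x,\omega_s)^2}{s}+\frac{\tilde d(\omega_s,y)^2}{1-s}\ge L_\gamma^2+\frac{\tilde d(\omega_s,\gamma_s)^2}{s(1-s)}.$$
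Hence $\mathcal E(\omega)\ge\mathcal E(\gamma)+2\|\omega-\gamma\|^2$. Finally, paths with the same endpoints at distance at most $2\theta$ are homotopic if $\theta$ is small. ∎

## 3. Coordinates and the second variation

Fix $\gamma\in\Gamma$, and fix $r_0$ such that $\delta$ is smooth on $\{|\delta|\le4r_0\}$. Choose a unit vector field $\nu_s$, bounded in $C^{1,1}$, with $\nu_s=\nabla\delta(\gamma_s)$ when $h_s\le2r_0$. To do so, interpolate on the sphere over those components of $\{h>2r_0\}$ on which $h$ exceeds $3r_0$. Their lengths are bounded below.

Let $O_s$ be orthogonal matrices with $O_0e_n=\nu_0$ and $\dot O=(\dot\nu\nu^T-\nu\dot\nu^T)O$. Then $O_se_n=\nu_s$. Put $\alpha=O^T\dot\nu\in\mathbb R^m$.

When $h_s\le2r_0$, the level set of $\delta$ through $\gamma_s$ is locally $\{\gamma_s+O_s(v,f_s(v))\}$, with $f_s(0)=0$ and $\nabla f_s(0)=0$. Multiply $f_s$ by a smooth function of $h_s$ that equals $1$ on $[0,r_0]$ and $0$ on $[\frac32r_0,\infty)$. This defines $f_s$ for all $s$. Let $N_s(v)$ be the upward unit normal to its graph, and define $\Theta_s$ near $0$ by
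$$\Theta_s^{-1}(v,\eta)=O_s\big[(v,f_s(v))+\eta N_s(v)\big].$$

These charts exist on a ball of fixed radius. They and their spatial derivatives are bounded in $C^{1,1}$ as functions of $s$. By the Gauss lemma,
$$\Theta_s(\zeta)=O_s^T\zeta+O(|\zeta|^2),\qquad \nabla\Theta_s\,\nabla\Theta_s^T=\operatorname{diag}(a,1),$$
where $a$ is an $m\times m$ matrix. If $h_s\le r_0$, the last coordinate is $\Theta^n_s(\zeta)=\delta(\gamma_s+\zeta)-h_s$. Therefore, for small $\zeta$ and every $s$,
$$\gamma_s+\zeta\in D\iff h_s+\Theta_s^n(\zeta)>0,\tag{3}$$
and for small paths $\zeta$,
$$\int\lambda\,\Theta^n(\zeta)=\int\lambda\,\nu\cdot\zeta+q(\zeta)+O(\|\zeta\|^3).\tag{4}$$

Write $w\in H$ as $w_s=O_s(\xi_s,g_s)$. Since $\nabla^2\delta\,\nu=0$, we have $q(w)=\frac12\int\xi\cdot S\xi$ for a bounded symmetric matrix $S_s$. Also $|\dot w|^2=|\dot\xi+g\alpha|^2+(\dot g-\alpha\cdot\xi)^2$. Integration by parts gives
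$$\tfrac12|w|_H^2-q(w)=\tfrac12|g|_H^2+I_g(\xi),\qquad I_g(\xi)=\int\Big[\tfrac12|\dot\xi+2g\alpha|^2-U_0(s,\xi,g)\Big]ds,\tag{5}$$
where
$$U_0(s,\xi,g)=\tfrac12\xi\cdot(S-\alpha\alpha^T)\xi-g\,\dot\alpha\cdot\xi+\tfrac32g^2|\alpha|^2 .$$
Note that $I_g$ makes sense for every continuous $g$.

**Lemma 2.** There is $r_1>0$ such that, if $(\xi,g)\in H$, $\|(\xi,g)\|\le r_1$ and $h+g\ge0$, then
$$J:=\tfrac12|g|_H^2+I_g(\xi)+\int\lambda g\ \ge\ c\,|(\xi,g)|_H^2 .$$

*Proof.* Let $w_s=O_s(\xi_s,g_s)$ and $\zeta=\Theta^{-1}(\xi,g)$. By (3), $\gamma+\zeta$ lies in $\overline D$. We have $\zeta=w+O(|w|^2)$ and $\dot\zeta=\dot w+O(|w||\dot w|+|w|^2)$. So (1), (2), (4) and (5) give
$$J\ge\tfrac\theta2\|w\|^2-Cr_1|w|_H^2.$$
Since $\lambda g\ge0$, we also have $J\ge\frac12|w|_H^2-C\|w\|^2$. Add a small multiple of this inequality to the previous one, and then take $r_1$ small. ∎

Taking $g=0$ and scaling, we get $I_0(\xi)\ge c|\xi|_H^2$ for all $\xi\in H$. Hence
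$$Q(g)=\min_{\xi\in H}I_g(\xi)$$
is a well-defined quadratic form, and the minimizer satisfies $|\xi|_H\le C\|g\|$. With $A_\gamma=\|\alpha\|+\|\dot\alpha\|\le C$,
$$|Q(g)|\le CA_\gamma^2\|g\|_{L^2}^2,\qquad |Q(g)-Q(g')|\le C\|g-g'\|_{L^2}\|g+g'\|_{L^2}.\tag{6}$$
For $g\in H$ with $h+g\ge0$ and $\|g\|$ small, Lemma 2 gives
$$\tfrac12|g|_H^2+Q(g)+\int\lambda g\ge c\|g\|^2.\tag{7}$$

### The tangential Gaussian kernel

For a continuous function $\beta$, consider
$$\mathcal A_0=\tfrac12\Delta_\xi-2\beta_s\alpha_s\cdot\nabla_\xi+U_0(s,\xi,\beta_s).$$
Let $k(s,\xi)$ be $(2\pi)^{m/2}$ times its fundamental solution from $(s,\xi)$ to $(1,0)$, so that $(\partial_s+\mathcal A_0)k=0$. The Feynman–Kac integral for $k$ is Gaussian. It equals
$$k(s,\xi)=(1-s)^{-m/2}\exp\Big(\varphi(s)-\frac{|\xi|^2}{2(1-s)}-\Pi(s,\xi)\Big).$$
Here $\frac{|\xi|^2}{2(1-s)}+\Pi$ is the minimum of the action $I_\beta$ on $[s,1]$ over paths from $\xi$ to $0$. Also $\varphi(s)=-\frac12\log\det(1-P_s)$, where $P_s$ represents the form $\int_s^1\phi\cdot(S-\alpha\alpha^T)\phi$ on $H_0^1(s,1)$.

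We have $1-P_s\ge c$, and the trace norm of $P_s$ is at most $C\|S-\alpha\alpha^T\|(1-s)^2$. Hence
$$|\varphi(s)|\le C\|S-\alpha\alpha^T\|(1-s)^2.\tag{8}$$
To estimate $\Pi$, write a path as the linear path plus $\phi\in H^1_0(s,1)$. The part of the action that is linear in $\phi$ has norm at most $C\sqrt{1-s}\,(|\xi|+\|\beta\|)$. This gives the first of the bounds
$$|\Pi|\le C|\xi|\|\beta\|+C(1-s)(|\xi|+\|\beta\|)^2,\qquad|\nabla\Pi|\le C(|\xi|+\|\beta\|),\qquad|\nabla^2\Pi|\le C.\tag{9}$$
The others follow because $\Pi$ is a quadratic polynomial in $\xi$. Put
$$K(\beta)=k(0,0)=e^{\varphi(0)-Q(\beta)} .$$

## 4. The one-dimensional measure

Let $\Lambda=\lambda/\epsilon$ and $d\mu=\Phi_\gamma^{-1}F\,d\mathbb P$.

We use two standard monotonicity facts. They follow from the FKG and Holley inequalities on finite time grids; compare [CIW].

- A bridge weighted by $e^{-\int V(s,\beta_s)ds}$ is positively associated.
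- A bridge weighted by $e^{-\int\Lambda\beta}$ and conditioned to stay above a floor increases stochastically when its endpoints or its floor are raised, or when $\Lambda$ is lowered.

**Lemma 3.** There is an absolute constant $C_0$ such that $\mu(\|\beta\|_*\le C_0)\ge\frac12$. Moreover, if $B_H$ is the closed unit ball of $H$, then for $v>0$,
$$\mu\big(\beta\notin\{\|\cdot\|_*\le C_0\}+vB_H\big)\le2e^{-v^2/4}.\tag{10}$$
In particular, every moment of $\|\beta\|_*$ under $\mu$ is bounded.

*Proof.* Raise the endpoints to $\eta>0$, raise the floor to $0$, lower $\Lambda$ to $0$, and let $\eta\to0$. This shows that $\mu$ is dominated by the Brownian excursion, which is the modulus of a three-dimensional bridge. Thus $\mathbb E_\mu\|\beta_+\|_*\le C$.

Next let $d\mu'\propto e^{-\int\Lambda|\beta|}d\mathbb P$. Since $\Lambda h=0$, the density $d\mu/d\mu'$ is proportional to the increasing function $\mathbf 1\{h+\epsilon\beta>0\}$. So $\mu$ dominates $\mu'$. The weight defining $\mu'$ is even and log-concave, and the Gaussian correlation inequality [Ro] gives
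$$\mathbb E_\mu\|\beta_-\|_*\le\mathbb E_{\mu'}\|\beta\|_*\le\mathbb E\|\beta\|_*<\infty.$$
This proves the first claim.

Let $\beta^j$ be the polygonal interpolation of $\beta$ with mesh $2^{-j}$. Since $F$ is log-concave, Prékopa's theorem shows that the law of $\beta^j$ under $\mu$ has a log-concave density with respect to the standard Gaussian measure of $|\cdot|_H$. For such a law, the complement of the $v$-neighbourhood of a set of measure at least $\frac12$ has measure at most $2e^{-v^2/4}$ [Le, §2.2]. As $\|\beta^j\|_*\le\|\beta\|_*$, (10) holds for $\beta^j$. The sum of sets in (10) is closed in $C[0,1]$, so we may let $j\to\infty$. ∎

**Lemma 4.** Let $\Xi=\mathbb E_\mu[K;\|\beta\|\le t^{-1/4}]$. Then $\Xi\asymp1$, and
$$\mathbb E_\mu\big[K(\beta)(1+\|\beta\|_*)^3;\ \|\beta\|\le t^{-1/4}\big]\le C .$$

*Proof.* The lower bound for $\Xi$ follows from Lemma 3, (6) and (8). We shall prove
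$$\mathbb E_\mu[K;\ u\le\|\beta\|\le2u]\le Ce^{-cu^2},\qquad1\le u\le t^{-1/4}.\tag{11}$$
On this shell $K\le Ce^{C_1u^2}$. So (11) bounds $\mathbb E_\mu[K^{1+c'};\|\beta\|\le t^{-1/4}]$ for some $c'>0$, and Hölder's inequality completes the proof.

*A finite cover.* Fix $R$ with $R^2/4\ge C_1+1$, and let $\eta>0$ be small. For every $f\in RB_H$ there are $g\in C_c^\infty(0,1)$ and $\sigma\in(0,\eta)$ such that:

1. $|f-g|_H\le\eta$ and $\sigma\|\ddot g\|_{L^1}\le\eta$;
2. if $\|w-f\|<\sigma$, then $g=\vartheta w$ for a function $\vartheta$ with values in $[0,1)$.

Indeed, $f_\tau=\operatorname{sgn}(f)(|f|-\tau)_+$ tends to $f$ in $H$ as $\tau\to0$. A sufficiently fine mollification $g$ of $f_\tau$ has the sign of $f$ and satisfies $|g|\le|f|-\tau/4$ wherever $g\ne0$. Now take $\sigma<\tau/4$ small.

Finitely many of the balls $\{\|w-f\|<\sigma\}$ cover the compact set $RB_H\subset C[0,1]$, and hence cover a uniform neighbourhood of it. This cover depends only on $R$ and $\eta$. By (10), for large $u$ the probability that $\beta/u$ lies in none of these balls is at most $2e^{-R^2u^2/4}$. This event contributes at most $Ce^{-u^2}$ to (11).

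*One ball.* Fix one of the balls, and suppose that
$$A=\{F>0,\ u\le\|\beta\|\le2u,\ \|\beta/u-f\|<\sigma\}$$
is nonempty. By property 2, $h+\epsilon ug\ge0$. Also, for $\beta\in A$, the path $\beta'=\beta-ug$ satisfies $h+\epsilon\beta'>0$. Thus
$$F(\beta)=F(\beta')\,e^{-u\int\Lambda g}.$$
By property 1, $|\int\ddot g\,\beta'|\le(R+2)\eta u$. The Cameron–Martin formula for the shift $ug$ now gives
$$\mu(A)\le\exp\Big(-u\int\Lambda g-\tfrac12u^2|g|_H^2+(R+2)\eta u^2\Big).$$
The unknown normalization $\Phi_\gamma$ has cancelled.

By (6), $Q(\beta)\ge u^2Q(g)-C\eta u^2$ on $A$. We have $\frac12\le\|g\|\le2$, so (7) applies to $\epsilon ug$. It yields
$$\mathbb E_\mu[K;A]\le C\exp\big(-cu^2+C(R+2)\eta u^2\big).$$
Choosing $\eta$ small proves (11). ∎

## 5. Integrating out the tangential coordinates

Let $M=M_0\epsilon^{-1/3}$, where $M_0\ge1$ will be fixed in Section 7. In this section constants may depend on $M_0$. When $\epsilon b$ stays in the charts, put
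$$z_s=\epsilon^{-1}\Theta_s(\epsilon b_s),\qquad q_\epsilon=\int\Lambda\,(z^n-\nu\cdot b).$$
Let $\mathcal T$ be the event that $\epsilon b$ stays in the charts and $\|z\|_*\le M$.

**Proposition 5.** There is a function $\rho\ge0$ such that, for every measurable $f\ge0$,
$$\mathbb E[f(z^n)e^{q_\epsilon};\mathcal T]=\mathbb E[f(\beta)K(\beta)\rho(\beta)].\tag{12}$$
It vanishes when $\|\beta\|>M$, and $|\rho(\beta)-1|\le C\epsilon(1+\|\beta\|_*)^3$.

The same statement holds, with another function $\rho$, for $\mathbb E[f(\nu\cdot b)e^{q(b)};\|b\|_*\le M]$. Moreover,
$$\mathbb E[f(\nu\cdot b)e^{q(b)}]=\mathbb E[f(\beta)K(\beta)].\tag{13}$$

*Proof.* **Step 1: removing the normal drift.** Replace $b$ by a free Brownian motion $W$, and write $z=(\xi,\beta)$. Let
$$\mathcal T_s=\{|z_v|\le M(1-v)^{2/5}\text{ for all }v\le s\}.$$
All processes are stopped on leaving this tube. The generator of $z$ is
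$$\mathcal L=\tfrac12\partial_\beta^2+\tfrac12a:\nabla_\xi^2+V\cdot\nabla,\qquad V=\big(\epsilon^{-1}\partial_s\Theta+\tfrac\epsilon2\Delta\Theta\big)\circ\Theta^{-1}(\epsilon z).$$
Put $V_0=(-\beta\alpha,\alpha\cdot\xi)$. Taylor's formula gives
$$|\partial_s^i\nabla^j(V-V_0)|\le C\epsilon(1+|z|)^{2-j},\qquad i\le1,\ j\le2.$$

Let $G(s,\xi,\beta)=\int_0^\beta V^n(s,\xi,v)\,dv$. By the formulas of Girsanov and Itô, the law of $z$ up to time $s$ has density
$$\exp\Big(G(s,z_s)+\int_0^se^{G}(\partial_v+\mathcal L)e^{-G}\,dv\Big)$$
with respect to a law $\tilde{\mathbb P}$ under which
$$d\xi=a^{1/2}dW'+B\,ds,\qquad B=(V^1,\dots,V^m)-a\nabla_\xi G,$$
and $\beta,W'$ are independent Brownian motions.

Let $U$ be the sum of $e^G(\partial_s+\mathcal L)e^{-G}$ and the integrand of $q_\epsilon$. The leading part of $G$ is $\beta\,\alpha\cdot\xi$. Substituting it, we find
$$|a-\mathrm{Id}|\le C\epsilon|z|,\qquad|B+2\beta\alpha|\le C\epsilon(1+|z|)^2,\qquad|U-U_0|\le C\epsilon(1+|z|)^3.\tag{14}$$

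**Step 2: pinning the endpoint.** By a monotone class argument, we may assume that $f$ is bounded and depends only on the path up to some time $s_0<1$. The left side of (12) is then
$$\lim_{s\uparrow1}\tilde{\mathbb E}\Big[f(\beta)\,e^{G(s,z_s)+\int_0^sU}\,(1-s)^{-n/2}e^{-|W_s|^2/2(1-s)};\ \mathcal T_s\Big].$$
Here $\epsilon$ is fixed. Uniformly on $\mathcal T_s$, we have $G(s,z_s)\to0$ and $|W_s|^2=|z_s|^2+O((1-s)^{6/5})$. So we may drop $G$ and replace $|W_s|^2$ by $|\xi_s|^2+\beta_s^2$.

The factor $(1-s)^{-1/2}e^{-\beta_s^2/2(1-s)}$ turns $\beta$ into a standard bridge on $[0,1]$, still independent of $W'$. We may insert the indicator of $\{\|\beta\|\le M\}$, because its conditional probability given the past tends to $1$ uniformly on $\mathcal T_s$. By (8) and (9), we may then replace the remaining Gaussian factor by $k(s,\xi_s)$. The limit becomes
$$\lim_{s\uparrow1}\mathbb E\Big[f(\beta)\,\tilde{\mathbb E}\big[e^{\int_0^sU}k(s,\xi_s);\mathcal T_s\,\big|\,\beta\big];\ \|\beta\|\le M\Big].$$

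Fix $\beta$. A second application of Itô and Girsanov shows that the inner expectation equals $K(\beta)\,\hat{\mathbb E}[e^{\int_0^s\mathcal R};\mathcal T_s]$. Here, under $\hat{\mathbb P}$,
$$d\xi=a^{1/2}d\hat W+(B+a\nabla\log k)\,ds$$
for a Brownian motion $\hat W$, and
$$\mathcal R=\tfrac12(a-\mathrm{Id}):\frac{\nabla^2k}{k}+(B+2\beta\alpha)\cdot\nabla\log k+U-U_0 .$$

Let $Y=1+\|\beta\|_*+\sup_s(1-s)^{-2/5}|\xi_s|$, with the supremum taken up to the exit time. By (9) and (14),
$$|\mathcal R|\le C\epsilon Y^3(1-s)^{-4/5}.\tag{15}$$
Inside the tube, the same bound holds with $M$ in place of $Y$. Since $\epsilon M^3=M_0^3$, the integral of $|\mathcal R|$ is bounded. Dominated convergence gives (12) with
$$\rho(\beta)=\mathbf 1\{\|\beta\|\le M\}\,\hat{\mathbb E}\big[e^{\int_0^1\mathcal R};\mathcal T\big]\le C.$$

**Step 3: estimating $\rho$.** The claimed bound is trivial if $\|\beta\|_*>M$, so assume the contrary. By (9), (14) and $\epsilon M^2\le1$, the drift of $\xi$ under $\hat{\mathbb P}$ is
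$$-\frac{\xi}{1-s}+O\big((1-s)^{-3/5}|\xi|+1+\|\beta\|\big).$$
Gronwall's inequality for $\xi_s/(1-s)$ gives
$$\frac{|\xi_s|}{1-s}\le C\sup_{v\le s}\Big|\int_0^v\frac{a^{1/2}d\hat W_\tau}{1-\tau}\Big|+C(1+\|\beta\|)\log\frac1{1-s}.$$
At $s=1-2^{-j}$, the supremum has $L^3$ norm at most $C2^{j/2}$ by the Burkholder–Davis–Gundy inequality. Since $\sum_j2^{-3j/5}2^{j/2}<\infty$, we obtain
$$\hat{\mathbb E}Y^3\le C(1+\|\beta\|_*)^3.$$
Leaving the tube forces $Y\ge M$. Together with (15), this gives $|\rho-1|\le(C\epsilon+M^{-3})\hat{\mathbb E}Y^3$, as required.

For the last two assertions, repeat the proof with the linear charts $O_s^T$ and with $q$ in place of $q_\epsilon$. Now the errors in (14) vanish, $\mathcal R=0$, and $M$ may be arbitrary. Letting $M\to\infty$ gives (13). ∎

## 6. Localization

The error terms must retain the boundary factors. Put
$$\varpi=(1\wedge\delta(x))(1\wedge\delta(y)).$$

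We use the following elementary fact, which follows by comparison with the constant drifts $\pm L$.

**(∗)** Let a Brownian motion with a deterministic drift bounded by $L\ge1$ start at $v\in(0,L]$ and run for a time in $[\frac12,2]$. It stays positive with probability at most $C_Lv$. It stays in $(0,3L)$ and ends in $[1,2]$ with probability at least $c_Lv$.

**Lemma 6.** $\Phi_\gamma\ge\varpi\exp(-C\epsilon^{-2/3})$.

*Proof.* Define $g$ by
$$\epsilon g_s=\big((\delta(x)\wedge t)-s/\theta\big)_++\big((\delta(y)\wedge t)-(1-s)/\theta\big)_+.$$
Since $h$ is $1/\theta$-Lipschitz, $0\le\epsilon g\le h$. So $F\ge\exp(-C\epsilon^{-2/3})$ on the event $\{0<g+\beta<\epsilon^{1/3}\}$.

To bound the probability of this event, split at times $t$ and $1-t$, and require $g+\beta\in[\epsilon,2\epsilon]$ at both times. By scaling, time reversal and (∗), the two end intervals contribute at least $c\varpi$. On the middle interval $g=0$. There the Dirichlet kernel of $(0,\epsilon^{1/3})$ between points of $[\epsilon,2\epsilon]$ is at least $\exp(-C\epsilon^{-2/3})$, by its sine series. ∎

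Let $\gamma^0$ be the segment from $x$ to $y$, and let $b^N$ be the polygonal interpolation of $b$ with mesh $2^{-N}$.

**Lemma 7.** Let $\mathcal D$ be either $\{\gamma^0+\epsilon b\subset D\}$ or $\{\gamma+\epsilon b\subset D,\ \|\epsilon b\|\le1\}$. For $N\ge0$, $f\ge0$ and $u\ge1$,
$$\mathbb E[f(b^N);\mathcal D]\le C4^Nt^{-4}\varpi\;\mathbb E\big[f(b^N)(1+|b^N|_H)^2\big],\tag{16}$$
$$\mathbb P(\|b-b^N\|_*>u,\ \mathcal D)\le C_Nt^{-4}\varpi\exp(-c2^{N/10}u^2).\tag{17}$$

*Proof.* For $T\le1$ we have
$$p_D(T,x,x')\le CT^{-1}(1\wedge\delta(x))(1+|x-x'|)\,p(T,x,x').\tag{18}$$
Indeed, let $\varrho=cT/(1+|x-x'|)$. On $[T-\varrho^2,T]\times B(x,2\varrho)$ we have $p_D(\cdot,\cdot,x')\le Cp(T,x,x')$. The boundary Lipschitz estimate for the heat equation on this cylinder gives (18).

Let $\tau=2^{-N}t$, and condition on $b|_{[\tau,1-\tau]}$, which determines $b^N$. The two end pieces of $\gamma^0+\epsilon b$ are then independent Brownian bridges of duration $T=t\tau$. For $\gamma+\epsilon b$ the same holds up to a Cameron–Martin density. This density is at most $e^{C\tau/t}\le C$ on $\mathcal D$, because $|\ddot\gamma|\le C$. Apply (18) to both pieces. Since $b-b^N$ is independent of $b^N$, (16) follows.

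For (17), recall that $b^{j+1}-b^j$ is a sum of $2^j$ Schauder functions with standard Gaussian coefficients $X_{ji}$, and
$$\|b^{j+1}-b^j\|_*\le C2^{-j/10}\max_i|X_{ji}|.$$
If $\|b-b^N\|_*>u$, then $|X_{ji}|>cu2^{j/20}$ for some $j\ge N$ and some $i$. Apply (16) at level $j+1$ to each such event and sum. ∎

For small $r\in(0,\theta]$ put
$$\mathcal W=e^{-\int\Lambda\,\nu\cdot b}\;\mathbf 1\{\gamma+\epsilon b\subset D,\ \|\epsilon b\|\le r\}.$$
By (3) and (4), $\mathcal W\le e^{C_2\|b\|^2}$.

**Lemma 8.** If $r$ is small enough, then $\mathbb E[\mathcal W;\mathcal T^c]\le Ct^{-4}\varpi e^{-cM^2}$. Here $r,c,C$ do not depend on $M_0$.

*Proof.* We first show that, for large $u\le r/\epsilon$,
$$\mathbb E[\mathcal W;\ u\le\|b\|\le2u]\le Ct^{-4}\varpi e^{-cu^2}.\tag{19}$$
Choose $R$ large, then $\sigma$ and $r$ small, then $N$ large. By Lemma 7 and the bound $\mathcal W\le e^{4C_2u^2}$, the events $|b^N|_H>Ru$ and $\|b-b^N\|>\sigma u$ contribute at most the right side of (19).

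Consider any remaining path with $\mathcal W>0$, and put $(\xi,g)=O^Tb^N$. Then $\|g-z^n\|\le\eta u$, where $\eta=\sigma+Cr$. The function
$$\tilde g=\operatorname{sgn}(g)(|g|-\eta u)_+$$
lies between $0$ and $z^n$. Therefore $h+\epsilon\tilde g\ge0$ and $\lambda\tilde g\le\lambda z^n$. Also $|\tilde g|_H\le|g|_H$ and $u/2\le\|(\xi,\tilde g)\|\le3u$.

Lemma 2, applied to $\epsilon(\xi,\tilde g)$, gives the first inequality in
$$cu^2\le\tfrac12|g|_H^2+I_{\tilde g}(\xi)+\int\Lambda z^n\le\tfrac12|b^N|_H^2+\int\Lambda\,\nu\cdot b+CR\eta u^2 .$$
The second uses (4), (5) and $|I_{\tilde g}(\xi)-I_g(\xi)|\le CR\eta u^2$. For small $\eta$ we conclude that
$$\mathcal W\le\exp\big(\tfrac12|b^N|_H^2-\tfrac c2u^2\big).$$
Now use (16). The first term in the exponent cancels the Gaussian density of $b^N$, and the ball $\{|b^N|_H\le Ru\}$ has volume polynomial in $u$. This proves (19).

On $\mathcal T^c\cap\{\mathcal W>0\}$ we have $\|b\|_*>M/2$. Let $c_1$ be small. The paths with $\|b\|\le c_1M$ are handled by (17) with $N=0$ and the bound $\mathcal W\le e^{C_2c_1^2M^2}$. For the others, sum (19) over dyadic shells. ∎

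**Lemma 9.** Let $\mathcal F$ be the event that $\omega=\gamma^0+\epsilon b$ stays in $D$ and $\|\omega-\gamma\|>r$ for all $\gamma\in\Gamma$. Then
$$p(t,x,y)\,\mathbb P(\mathcal F)\le C\varpi\,e^{-d^2/2t-c/t}.$$

*Proof.* Let $\sigma\le r/4$ be small. By (17), for $N$ large we may discard the event $\epsilon\|b-b^N\|>\sigma$.

On the rest of $\mathcal F$, apply the nearest-point projection onto $\overline D$ to $\omega^N=\gamma^0+\epsilon b^N$. The resulting path has energy at most $(1+C\sigma)\mathcal E(\omega^N)$. It is at distance at least $r/2$ from $\Gamma$, so by (1) its energy is at least $d^2/2+\theta r^2/4$. For small $\sigma$ it follows that
$$|x-y|^2+t|b^N|_H^2=2\mathcal E(\omega^N)\ge d^2+c .$$
Now apply (16) and the chi-square tail bound. ∎

## 7. Proof of Theorem A

We have $p_D=p\cdot\mathbb P(\gamma^0+\epsilon b\subset D)$, and the $r$-neighbourhoods of the paths in $\Gamma$ are disjoint. In the neighbourhood of $\gamma$, apply the Cameron–Martin formula with the shift $(\gamma-\gamma^0)/\epsilon$. This gives
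$$p_D(t,x,y)=(2\pi t)^{-n/2}\sum_{\gamma\in\Gamma}e^{-L_\gamma^2/2t}\,\mathbb E\mathcal W_\gamma+p(t,x,y)\,\mathbb P(\mathcal F).\tag{20}$$

Since $M^2=M_0^2\epsilon^{-2/3}$, Lemmas 6 and 8 allow us to fix $M_0$ so that $\mathbb E[\mathcal W;\mathcal T^c]\le\epsilon\Phi_\gamma$. On $\mathcal T$ we have $\mathcal W=F(z^n)e^{q_\epsilon}$ by (3). For small $t$ we also have $M\le t^{-1/4}$. Proposition 5 and Lemma 4 therefore give
$$\mathbb E\mathcal W_\gamma=\Phi_\gamma\big(\mathbb E_\mu[K\rho]+O(\epsilon)\big)=\Phi_\gamma\,(\Xi+O(\epsilon)),\qquad\Xi\asymp1.\tag{21}$$

Next,
$$\mathbb E[F(\nu\cdot b)e^{q(b)};\|b\|_*\le M]\le\Psi_\gamma\le\mathbb E[F(\nu\cdot b)e^{q(b)};\|\nu\cdot b\|\le t^{-1/4}].$$
The left side is $\Phi_\gamma(\Xi+O(\epsilon))$, again by Proposition 5 and Lemma 4. The right side is $\Phi_\gamma\Xi$ by (13). Hence $\Psi_\gamma\asymp\Phi_\gamma$ and $\mathbb E\mathcal W_\gamma=(1+O(\epsilon))\Psi_\gamma$.

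Finally, $\Gamma$ contains a path of length $d$. By Lemmas 6 and 9, the last term of (20) is $O(\epsilon)$ times the term of this path. ∎

## 8. Proof of Theorem B

Here $\gamma=\gamma^0$, $\lambda=0$, and $\Phi=\Phi_\gamma$ by the symmetry of $\beta$.

**Upper bound.** Let $\bar\nu_s$ be the inner normal at a boundary point nearest to $\gamma_s$. By convexity, survival implies $h_s+\epsilon\bar\nu_s\cdot b_s>0$ for all $s$. The process $\bar\nu\cdot b$ has the same variances as $\beta$ and no larger covariances. Slepian's lemma gives $p_D/p\le\Phi$.

**Lower bound.** By (20) and (21), it suffices to show that $\Xi\ge1-Ct^c$. Put $\bar h=\max h$.

*Case $\bar h\le t^{1/4}$.* The functions $h$ and $\nu=\nabla\delta\circ\gamma$ are bounded in $C^3$. Since $\nabla^2\delta$ is bounded and negative semidefinite, $|\dot\nu|^2\le C|\ddot h|$. Interpolation gives $\|\ddot h\|\le C\bar h^{1/3}$ and $\|\ddot\nu\|\le C\|\dot\nu\|^{1/2}$. So $A_\gamma\le Ct^c$. By (6) and (8), $|\log K|\le Ct^c(1+\|\beta\|^2)$, and Lemma 3 gives the claim.

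*Case $\bar h>t^{1/4}$.* We show that $\mu$ is close to the law of the free bridge. Let $v=\bar h/2\epsilon$. By concavity, $h_s/\epsilon\ge\eta+v\min(s,1-s)$ for all small $\eta>0$. Raise the floor accordingly and let $\eta\to0$. Then $\mu$ is dominated by the law of $X_s-v\min(s,1-s)$, where:

- $X_{1/2}$ has density proportional to $u^2e^{-2(u-v/2)^2}$ on $u>0$;
- given $X_{1/2}$, the two halves of $X$ are three-dimensional Bessel bridges between $0$ and $X_{1/2}$.

Since $\mathbb EX_{1/2}^2\le v^2/4+C$, for $s\le\frac12$ we get
$$\mathbb EX_s^2\le4s^2\,\mathbb EX_{1/2}^2+3s\le v^2s^2+Cs.$$
By symmetry, $\mathbb E_\mu\beta_s\le C/v\le Ct^{1/4}$ for all $s$.

On the other hand, $\mu$ dominates the free bridge. Couple a free bridge $\beta$ with $\beta'\sim\mu$ so that $\beta\le\beta'$. Then $\mathbb E\|\beta'-\beta\|_{L^1}\le Ct^{1/4}$. By (6), Lemma 3 and Cauchy–Schwarz,
$$\mathbb E|Q(\beta')-Q(\beta)|\le Ct^{1/8}.$$
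With $u=t^{-1/16}$, this gives $\mathbb E_\mu[K\wedge u]\ge\mathbb E[K\wedge u]-Ct^{1/16}$.

Since $q=0$, (13) says that $K$ is the density of the law of $\nu\cdot b$. As $K(\beta)\le Ce^{C\|\beta\|^2}$,
$$\mathbb E[K\wedge u]\ge1-\mathbb P\big(K(\nu\cdot b)>u\big)\ge1-Cu^{-c}.$$
The cutoff in $\Xi$ costs at most $u\,\mu(\|\beta\|>t^{-1/4})$, which is negligible by Lemma 3. ∎

## 9. Proof of Theorem C

**Rescaling.** Put $T=t/\ell^2=L/\sqrt\ell\ge3$. In particular $\ell\le\sqrt t$. The process $B_\tau=\sqrt T\beta_{\tau/T}$ is a bridge of duration $T$, and one unit of its time corresponds to arc length $\sqrt\ell$.

By convexity of the obstacle, the contact times form an interval $[\tau_1,\tau_2]$, and $\tau_2-\tau_1\ge3$. In these variables
$$F=\exp\Big(-\int_{\tau_1}^{\tau_2}\kappa B\,d\tau\Big)\mathbf 1\{B+\tilde h>0\},\qquad\tilde h_\tau=h_{\tau/T}/\ell .$$
Positive curvature gives $\tilde h_\tau\asymp\operatorname{dist}(\tau,[\tau_1,\tau_2])^2$ and $|\tilde h'_\tau|\le C\operatorname{dist}(\tau,[\tau_1,\tau_2])$. We also have $\kappa\asymp1$, $|\kappa'|\le C\sqrt\ell$ and $\int|\kappa'|\le C$.

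Split the Feynman–Kac kernel at times $\tau_1+1$ and $\tau_2-1$:
$$\Phi_\gamma=\sqrt{2\pi T}\,\langle U_y,\mathcal VU_x\rangle_{L^2(0,\infty)}.$$
Here $U_x,U_y$ are the kernels of the end pieces. The operator $\mathcal V$ is the Dirichlet propagator of $\frac12\partial_v^2-\kappa_\tau v$ on $(0,\infty)$ over the middle interval.

**The end pieces.** We claim that
$$\|U_x\|_{L^2}\le C\psi(\tilde h_0),\qquad\int_1^2U_x\ge c\,\psi(\tilde h_0).\tag{22}$$
Note that $\tilde h_0=\delta(x)/\ell\asymp\tau_1^2$.

If $\tau_1\le1$, then $B+\tilde h$ has bounded drift on this piece, and (∗) gives the lower bound. It also bounds the mass surviving to time $\frac12$ by $C\tilde h_0$. Domination by the free kernel after that time gives the upper bound.

If $\tau_1\ge1$, the kernel at time $\tau_1$ is at most $\tau_1^{-1/2}$. It is at least $c\tau_1^{-1/2}$ on $[1,2]$. Indeed, for an endpoint in $[1,2]$, the mean of the bridge at time $\tau_1-\sigma$ exceeds the floor by at least $(1-\sigma)_++c\sigma^2\ge c'(1+\sigma)$. So the bridge survives with probability at least $1-e^{-2c'^2}$. Over the next unit of time, the kernel from $v$ to $v'$ is at most $Ce^{-c(v+v')}$, and it is bounded below on $[1,2]^2$. Since $\tau_1^{-1/2}\asymp\tilde h_0^{-1/4}$, (22) follows.

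The same bounds hold for $U_y$, with $\tilde h_T=\delta(y)/\ell$.

**The middle piece.** The Dirichlet operator $-\frac12\partial_v^2+\kappa_\tau v$ has lowest eigenvalue $E_\tau=2^{-1/3}a_1\kappa_\tau^{2/3}$ and spectral gap at least $c$. Its normalized positive ground state $e_\tau$ satisfies $\|e'_\tau\|_{L^2}\le C|\kappa'_\tau|$. Hence $\hat{\mathcal V}=e^{\int E}\mathcal V$ is a contraction, which gives the upper bound in
$$\langle U_y,\hat{\mathcal V}U_x\rangle\asymp\psi(\tilde h_0)\,\psi(\tilde h_T).\tag{23}$$

For the lower bound, evolve a unit vector by the normalized propagator. Write the result as $u_\tau e_\tau+f_\tau$ with $f_\tau\perp e_\tau$. Then
$$u'=\langle f,e'\rangle,\qquad\tfrac{d}{d\tau}\|f\|_{L^2}\le-c\|f\|_{L^2}+\|e'\|_{L^2}.$$
So after time $\sigma$ we have $\|f\|_{L^2}\le e^{-c\sigma}+C\sqrt\ell$, and $u$ has changed by at most $C\sqrt\ell$. Thus $\hat{\mathcal V}$ differs in norm from the rank-one operator $\langle\,\cdot\,,e_{\tau_1+1}\rangle e_{\tau_2-1}$ by at most $Ce^{-c(\tau_2-\tau_1)}+C\sqrt\ell$.

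Together with (22), this proves (23) when $\tau_2-\tau_1$ exceeds a large constant. Otherwise the kernel of $\hat{\mathcal V}$ is bounded below on $[1,2]^2$, and (23) follows directly from (22).

Finally, $\sqrt T=\sqrt t/\ell$ and
$$\int_{\tau_1+1}^{\tau_2-1}E_\tau\,d\tau=\frac{a_1}{2^{1/3}\sqrt\ell}\int_{\gamma\cap\partial D}\kappa^{2/3}+O(1).$$
This proves the theorem. ∎
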